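# An elementary proof of the Arosio–Bracci–Wold theorem on filtering Loewner chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio, Bracci and Wold proved that a normalized biholomorphism from the ball onto a smoothly bounded strongly pseudoconvex Runge domain $\Omega\subset\mathbb C^n$ embeds in a filtering Loewner chain with range $\mathbb C^n$ if and only if $\overline\Omega$ is polynomially convex. Their proof rests on four substantial results: Fefferman's extension theorem, Mergelyan approximation on strongly pseudoconvex domains, the Docquier–Grauert theorem, and the Andersén–Lempert theorem. We replace the first three by short elementary arguments. The proof uses no boundary values of the map and needs only a $C^2$ boundary.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$. A *normalized Loewner chain* is a family $(f_t)_{t\ge0}$ of univalent maps $\mathbb B\to\mathbb C^n$ with $f_t(0)=0$ and $d(f_t)_0=e^tI$, whose images $\Omega_t=f_t(\mathbb B)$ increase with $t$. Its *range* is $\bigcup_t\Omega_t$. It is *filtering* if, for every $s\ge 0$:

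- **(M1)** $\overline{\Omega_s}\subset\Omega_t$ for all $t>s$;
- **(M2)** every open set containing $\overline{\Omega_s}$ contains $\Omega_t$ for all $t>s$ close enough to $s$.

**Theorem.** *Let $n\ge2$, and let $f:\mathbb B\to\mathbb C^n$ be univalent, with $f(0)=0$ and $df_0=I$. Suppose that $\Omega=f(\mathbb B)$ is a bounded strongly pseudoconvex domain with $C^2$ boundary. Then there is a filtering normalized Loewner chain with range $\mathbb C^n$ and $f_0=f$ if and only if $\overline\Omega$ is polynomially convex.*

### Previous results

For Runge domains $\Omega$ with $C^\infty$ boundary, this is the main theorem of Arosio, Bracci and Wold [3, Theorem 1.2]. They extend $f$ smoothly to the boundary by Fefferman's theorem [9]. They then approximate $f^{-1}$ in $C^2(\overline\Omega)$ by maps holomorphic near $\overline\Omega$. This uses the Mergelyan theorem of Henkin, Kerzman and Lieb, which rests on uniform estimates for $\bar\partial$ (see [11, 13]). The Andersén–Lempert theorem [2] then gives an automorphism of $\mathbb C^n$ that makes $\Omega$ convex. Their converse relies on the Docquier–Grauert theorem [5].

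The later proofs that I know of follow the same scheme. Fiacchi [10] uses it for a conditional extension to non-Runge images. Chatterjee and Gorai [4] replace the ball by a strongly convex domain and allow $C^m$ boundaries with $m>5/2$. That threshold comes from the boundary regularity theorem that makes $f$ of class $C^2$ up to the boundary.

### What is new

| Input in [3] | Replacement here |
|---|---|
| Fefferman's theorem | An explicit average of chords, estimated by the Fejér–Riesz inequality (Step 1) |
| Mergelyan approximation | Inversion of $\mathrm{id}+\varepsilon Y$ by Rouché's theorem (Step 2) |
| The Docquier–Grauert theorem | The Schwarz lemma and the Oka–Weil theorem (Section 4) |

We aim to make $\Omega$ starlike rather than convex. For this it suffices to find a holomorphic vector field pointing out of $\Omega$, a property that survives uniform approximation. No boundary derivatives have to be controlled. As a by-product we obtain the theorem for $C^m$ boundaries with $2\le m\le5/2$, which to my knowledge is new.

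Step 3 is a classical linearization, and Step 4 adapts the last part of the proof in [3]. Both are proved in full. Section 5 shows that if Fefferman's theorem is taken for granted, as in [3], then Steps 1 and 3 reduce to a few lines.

## 2. Standard tools

A domain is *Runge* if every holomorphic function on it is a locally uniform limit of polynomials. *Starlike* means starlike with respect to $0$. The one substantial theorem we quote is the following.

**Andersén–Lempert** [2, Theorem 2.1]. For $n\ge2$, a biholomorphism from a starlike domain in $\mathbb C^n$ onto a Runge domain is a locally uniform limit of automorphisms of $\mathbb C^n$.

Besides normal families, the Schwarz lemma and Cartan's uniqueness theorem, we use these classical facts.

- **Oka–Weil** [13]. A function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set. Such a set has a basis of polynomially convex compact neighbourhoods.
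- **Starlike domains are Runge** [7].
- **Hopf's lemma.** A negative subharmonic function $u$ on a bounded domain $D$ with $C^2$ boundary satisfies $u\le-c\operatorname{dist}(\cdot,\partial D)$ for some $c>0$.
- **Fejér–Riesz** [6, Theorem 3.13]. If $Q$ is holomorphic near the closed unit disc, then $\int_{-1}^1|Q(x)|^2dx\le\frac12\int_0^{2\pi}|Q(e^{i\theta})|^2d\theta$. Summing over components gives the same for $\mathbb C^n$-valued $Q$.
- **Rouché** [1]. Let $D\subset\mathbb C^n$ be a bounded domain. Along a continuous path of $\mathbb C^n$-valued maps holomorphic near $\overline D$ and without zeros on $\partial D$, the number of zeros in $D$, counted with multiplicity, is constant. A zero has multiplicity one exactly when the differential there is invertible.
- **Hurwitz.** Let univalent maps $g_j$ converge locally uniformly on a domain to $g$, with $dg$ invertible at some point. Then $g$ is univalent. Each compact subset of its image lies in the image of $g_j$ for large $j$, and $g_j^{-1}\to g^{-1}$ uniformly there.

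## 3. Polynomial convexity is sufficient

Since $\Omega$ is strongly pseudoconvex, it has a $C^2$ defining function $\rho$ that is strictly plurisubharmonic near $\overline\Omega$. Rescale it so that $\rho(w)-|w|^2$ is plurisubharmonic near $\overline\Omega$. We may take $\rho$ to be defined on $\mathbb C^n$, positive off $\overline\Omega$, and constant near infinity. Then $\rho$ and its real differential $d\rho$ are Lipschitz, and for some $M>0$,
$$
\rho(w+v)\ge\rho(w)+d\rho_w(v)-M|v|^2\qquad(w,v\in\mathbb C^n).\tag{1}
$$
The sets $U_\eta=\{\rho<\eta\}$, for small $\eta>0$, form a basis of bounded pseudoconvex neighbourhoods of $\overline\Omega$.

We identify vector fields with $\mathbb C^n$-valued maps. Call a field $Z$ **outward** if it is holomorphic near $\overline\Omega$ and $d\rho(Z)>0$ on $\partial\Omega$. In that case $d\rho(Z)>0$ on the compact set $\{0\le\rho\le\eta\}$ for all small $\eta$. So the flow $\varphi_t$ of $-Z$ exists on $U_\eta$ for all $t\ge0$, and
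$$
\varphi_t(U_\eta)\subset U_\eta,\qquad \varphi_t(\overline\Omega)\subset\Omega\qquad(t>0).\tag{2}
$$
Every orbit in $U_\eta$ enters $\Omega$, so $U_\eta$ is connected.

For a univalent map $h$, let
$$
E_h(w)=(dh_w)^{-1}h(w)
$$
be the pullback of the radial field. The flow of $-E_h$ satisfies $h\circ\varphi_t=e^{-t}h$. Our goal is an automorphism $\psi$ of $\mathbb C^n$, fixing $0$, for which $E_\psi$ is outward.

### Step 1. Averaging chords

*There are a bounded holomorphic field $Y$ on $\Omega$ and constants $b,\delta>0$ such that $Y(w)=w+O(|w|^2)$ at $0$ and*
$$
d\rho_w(Y(w))\ge2b\qquad\text{whenever }-\delta<\rho(w)<0.\tag{3}
$$

*Proof.* Apply Hopf's lemma to $\rho\circ f$ on $\mathbb B$ and to $|f^{-1}|-1$ on $\Omega$. As $\rho$ is Lipschitz, we get $c,C>0$ with
$$
c(1-|z|)\le-\rho(f(z))\le C(1-|z|)\qquad(z\in\mathbb B).\tag{4}
$$

We claim that the chords $v_s(z)=f(z)-f(sz)$ satisfy
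$$
\int_0^1\frac{|v_s(z)|^2}{(1-s)^2}\,ds\le\pi C\qquad(z\in\mathbb B).\tag{5}
$$
Fix $z$ and $r$ with $|z|<r<1$, and put
$$
F(\zeta)=f(\zeta z/r),\qquad Q(\zeta)=\frac{F(\zeta)-F(r)}{\zeta-r}.
$$
Both are holomorphic near the closed unit disc. The function $\rho\circ F-|F-F(r)|^2$ is subharmonic. It equals $\rho(f(z))$ at $\zeta=r$ and is at most $-|\zeta-r|^2|Q|^2$. Integrating it against the Poisson kernel $(1-r^2)/|e^{i\theta}-r|^2$ gives
$$
\rho(f(z))\le-\frac{1-r^2}{2\pi}\int_0^{2\pi}|Q(e^{i\theta})|^2d\theta .
$$
Since $v_s(z)/(1-s)=rQ(rs)$, the Fejér–Riesz inequality yields
$$
\int_0^1\frac{|v_s(z)|^2}{(1-s)^2}\,ds=r\int_0^r|Q(x)|^2dx\le\pi\,\frac{-\rho(f(z))}{1-r^2}.
$$
Letting $r\downarrow|z|$ and using (4) proves (5).

Now fix $L>\pi CM/c$. For $w=f(z)$ define
$$
Y(w)=\frac1L\int_0^{1-e^{-L}}\frac{f(z)-f(sz)}{(1-s)^2}\,ds .
$$
This field is bounded and holomorphic. Since $\int_0^{1-e^{-L}}ds/(1-s)=L$, it satisfies $Y(w)=w+O(|w|^2)$. By (1) with $v=-v_s(z)$, and by (4) at the point $sz$,
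$$
d\rho_w(v_s(z))\ge\rho(w)+c(1-s)-M|v_s(z)|^2 .
$$
Integrating and using (5), we obtain
$$
d\rho_w(Y(w))\ge\frac{e^L-1}{L}\,\rho(w)+\Big(c-\frac{\pi CM}{L}\Big).
$$
The constant in parentheses is positive, so (3) follows. ∎

### Step 2. Crossing the boundary

*There is an outward field $Z$ with $Z(w)=w+O(|w|^2)$ at $0$.*

We use the nonlinear resolvent $(\mathrm{id}+\varepsilon Y)^{-1}$, familiar from semigroup theory on convex domains (see [8] and its references). Here its role is to be holomorphic on a domain larger than $\Omega$.

*Proof.* Let $N=\sup|Y|$, and take $\varepsilon>0$ with $\varepsilon MN^2\le b$ and $b\varepsilon<\delta$. Let $D=f(r\mathbb B)$, with $r<1$ so close to $1$ that $\rho>-b\varepsilon$ on $\partial D$. Put $G_t=\mathrm{id}+tY$. By (1) and (3),
$$
\rho(G_t(w))\ge\rho(w)+bt>b(t-\varepsilon)\qquad(w\in\partial D,\ 0\le t\le\varepsilon).
$$
Also $\rho(0)\le-\delta$, by (3) and $Y(0)=0$. Hence no $G_t$ vanishes on $\partial D$, and $G_\varepsilon(\partial D)$ is disjoint from $\overline\Omega$.

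Let $V$ be the component of $\mathbb C^n\setminus G_\varepsilon(\partial D)$ containing $\overline\Omega$. Apply Rouché's theorem, first to $G_t$ as $t$ runs from $0$ to $\varepsilon$, and then to $G_\varepsilon-p$ as $p$ moves from $0$ within $V$. For each $p\in V$, the equation $G_\varepsilon(w)=p$ has exactly one solution $J(p)\in D$, and it has multiplicity one. Thus $J:V\to\Omega$ is holomorphic and injective, with
$$
J(0)=0,\qquad dJ_0=(1+\varepsilon)^{-1}I,\qquad |J(p)-p|\le\varepsilon N .
$$

If $\varepsilon$ is small, (3) applies at $J(p)$ for every $p\in\partial\Omega$. Since $d\rho$ is Lipschitz and $|Y|\le N$,
$$
d\rho_p\big(Y(J(p))\big)\ge2b-O(\varepsilon)\qquad\text{uniformly for }p\in\partial\Omega.\tag{6}
$$
So $Z=(1+\varepsilon)\,Y\circ J$ has the required properties for small $\varepsilon$. ∎

### Step 3. Linearizing

*There is a univalent map $h$ near $\overline\Omega$ such that $h(0)=0$ and $E_h$ is outward.*

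*Proof.* This is the classical Koenigs construction (compare [12]). Let $\varphi_t$ be the flow of $-Z$ on a domain $U_\eta$ as in (2). On a small ball $B_0$ about $0$ we have $|Z(w)-w|\le|w|/3$, and hence $|\varphi_t(w)|\le e^{-2t/3}|w|$.

By Vitali's theorem, $\varphi_t\to0$ locally uniformly on the bounded domain $U_\eta$. So each compact subset is carried into $B_0$ in finite time. Therefore, locally uniformly on $U_\eta$,
$$
\frac{\partial}{\partial t}(e^t\varphi_t)=e^t(\varphi_t-Z\circ\varphi_t)=O(e^t|\varphi_t|^2)=O(e^{-t/3}).
$$
Thus $h=\lim_{t\to\infty}e^t\varphi_t$ exists, with $h(0)=0$ and $dh_0=I$. It is univalent by Hurwitz's theorem. Differentiating the identity $h\circ\varphi_t=e^{-t}h$ at $t=0$ gives $E_h=Z$. ∎

### Step 4. The chain

Now assume that $\overline\Omega$ is polynomially convex, and let $h$ be as in the statement of Step 3. Choose $U=U_\eta$ so small that (2) holds for the flow of $-E_h$, and that $U$ lies in a polynomially convex compact subset of the domain of $h$.

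By (2), $h(U)$ is starlike, hence Runge. So every holomorphic function on $U$ is a locally uniform limit of polynomials in the components of $h$. By Oka–Weil, $h$ is itself a uniform limit of polynomial maps on $U$. Hence $U$ is Runge.

The Andersén–Lempert theorem now applies to $h^{-1}:h(U)\to U$. Taking inverses, we get automorphisms $\psi_j$ of $\mathbb C^n$ that converge to $h$ locally uniformly on $U$. After subtracting $\psi_j(0)$, we may assume that they fix $0$. Since $E_{\psi_j}\to E_h$ uniformly on $\overline\Omega$, the field $E_\psi$ is outward for some $\psi=\psi_j$.

Its flow is $\Phi_t(w)=\psi^{-1}(e^t\psi(w))$, $t\in\mathbb R$. As in [3], put
$$
f_t=\Phi_t\circ f\qquad(t\ge0).
$$
These maps are univalent, with $f_0=f$, $f_t(0)=0$ and $d(f_t)_0=e^tI$. For $t>s$, (2) gives $\Phi_{s-t}(\overline\Omega)\subset\Omega$. Applying $\Phi_t$ gives (M1), and in particular the images increase. Condition (M2) holds because $\Phi_t\to\Phi_s$ uniformly on $\overline\Omega$ as $t\to s$. Finally, for every $w\in\mathbb C^n$ we have $\Phi_{-t}(w)\to0\in\Omega$ as $t\to\infty$. So the range is $\mathbb C^n$. ∎

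## 4. Polynomial convexity is necessary

Let $(f_t)$ be a filtering normalized Loewner chain with range $\mathbb C^n$ and $f_0=f$. We use a continuity argument in the spirit of [5].

For $s\le t$, the map $g_{s,t}=f_t^{-1}\circ f_s$ sends $\mathbb B$ into itself, fixes $0$, and has differential $e^{s-t}I$ there. By the Schwarz lemma,
$$
|g_{s,t}(z)|\le|z|.\tag{7}
$$
Recall why $t\mapsto f_t$ is continuous for locally uniform convergence. For fixed $T$, the maps $f_t=f_T\circ g_{t,T}$, $t\le T$, are locally uniformly bounded by (7), hence equicontinuous. By Montel's and Cartan's theorems, $g_{s,t}\to\mathrm{id}$ as $t-s\to0$. So $f_s-f_t=f_t\circ g_{s,t}-f_t\to0$.

Let $K=\overline\Omega$, and let $\widehat K$ be its polynomial hull. Fix $s>0$. By (M1), $r=\max_K|f_s^{-1}|$ is defined and less than $1$. Consider
$$
A=\{t\ge s:\widehat K\subset\Omega_t\}.
$$
This set is nonempty because $\widehat K$ is compact and the range is $\mathbb C^n$. It is open in $[s,\infty)$ by continuity and Hurwitz's theorem.

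It is also closed. Indeed, for $t\in A$, Oka–Weil shows that $f_t^{-1}$ is a uniform limit of polynomial maps on $\widehat K$. Together with (7), this gives
$$
\max_{\widehat K}|f_t^{-1}|=\max_K|f_t^{-1}|\le r.
$$
Thus $\widehat K\subset f_t(r\overline{\mathbb B})$ for all $t\in A$, and this inclusion passes to limits in $t$.

Hence $A=[s,\infty)$, so $\widehat K\subset\Omega_s$ for every $s>0$. By (M2), $\widehat K=K$. This completes the proof of the Theorem. ∎

## 5. A shortcut if Fefferman's theorem is granted

Suppose that $\partial\Omega$ is $C^\infty$, as in [3]. By Fefferman's theorem [9], $f$ extends to a smooth diffeomorphism $\overline{\mathbb B}\to\overline\Omega$. Steps 1 and 3 can then be replaced by the following paragraph.

Write $Rg(z)=dg_z(z)$ for the radial derivative. The field $Y=(Rf)\circ f^{-1}$ is the image of the radial field under this diffeomorphism, so it has the properties stated in Step 1. Let $J$ be given by Step 2, and put $h=f^{-1}\circ J$. Then $h$ is univalent near $\overline\Omega$, fixes $0$, and satisfies $(f+\varepsilon Rf)\circ h=\mathrm{id}$. Since $R^2f$ is bounded,
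$$
E_h=(Rf+\varepsilon R^2f)\circ h=Y\circ J+O(\varepsilon).
$$
By (6), $E_h$ is outward for small $\varepsilon$, and Step 4 applies.

In the smooth case, therefore, the approximation of $f^{-1}$ that [3] obtains from Mergelyan's theorem is replaced by the single formula $h=(f+\varepsilon Rf)^{-1}$.

## References

1. L. A. Aizenberg and A. P. Yuzhakov, *Integral Representations and Residues in Multidimensional Complex Analysis*, Amer. Math. Soc., 1983.
2. E. Andersén and L. Lempert, On the group of holomorphic automorphisms of $\mathbb C^n$, *Invent. Math.* 110 (1992), 371–388.
3. L. Arosio, F. Bracci and E. F. Wold, Embedding univalent functions in filtering Loewner chains in higher dimension, *Proc. Amer. Math. Soc.* 143 (2015), 1627–1634; arXiv:1306.6759.
4. S. Chatterjee and S. Gorai, A study of spirallike domains: polynomial convexity, Loewner chains and dense holomorphic curves, arXiv:2307.05429.
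5. F. Docquier and H. Grauert, Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten, *Math. Ann.* 140 (1960), 94–123.
6. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
7. A. El Kasimi, Approximation polynômiale dans les domaines étoilés de $\mathbb C^n$, *Complex Variables* 10 (1988), 179–182.
8. M. Elin, D. Shoikhet and T. Sugawa, Geometric properties of the nonlinear resolvent of holomorphic generators, arXiv:1901.02142.
9. C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, *Invent. Math.* 26 (1974), 1–65.
10. M. Fiacchi, The embedding conjecture and the approximation conjecture in higher dimension, arXiv:1710.02087.
11. J. E. Fornæss, F. Forstnerič and E. F. Wold, Holomorphic approximation: the legacy of Weierstrass, Runge, Oka–Weil, and Mergelyan, arXiv:1802.03924.
12. K. R. Gurganus, $\Phi$-like holomorphic functions in $\mathbb C^n$ and Banach spaces, *Trans. Amer. Math. Soc.* 205 (1975), 389–406.
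13. R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Springer, 1986.
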